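\documentclass[11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\br}{\boldsymbol{\rho}}
\newcommand{\bs}{\boldsymbol{\sigma}}
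\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bt}{\boldsymbol{t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title{Multi-Fuchsian limit cones in fixed genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study limit cones of $d$-tuples of Fuchsian representations of a fixed closed surface of genus $g\geq 2$.
For $d=3$ and every $N\geq 3$, we find an open set of triples whose projectivized limit cone is a polygon with exactly $N$ sides.
In the earlier constructions of Danciger--Gu\'eritaud--Kassel and Nolte, the number of sides is bounded in terms of~$g$.
More generally, for $3\leq d\leq 3g-3$ we obtain polytopes with any number $N\geq d$ of vertices.
In every genus we also find an open set of triples with strictly convex projectivized limit cone, and examples lying between these two regimes.
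\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{The limit cone}

Let $S$ be a compact oriented surface with $\chi(S)<0$, and let $\T(S)$ be the space of marked complete hyperbolic structures on its interior; each end may be a funnel or a cusp.
Through holonomy, a point $\br=(\rho_1,\dots,\rho_d)$ of $\T(S)^d$ is a conjugacy class of representations $\pi_1(S)\to(\PSL_2\RR)^d$, called \emph{multi-Fuchsian}.
A closed curve $\gamma$ then has a \emph{multi-length}
$$\bl_{\br}(\gamma)=(\lambda_{\rho_1}(\gamma),\dots,\lambda_{\rho_d}(\gamma))\in\RR^d_{\geq 0},$$
where $\lambda_{\rho_i}(\gamma)$ is the translation length of $\rho_i(\gamma)$.
The \emph{limit cone} $\Lambda_{\br}$ is the smallest closed cone containing these vectors.
By work of Benoist~\cite{ben} it is convex, and it has nonempty interior exactly when the $\rho_i$ are pairwise distinct, that is, when $\br$ has Zariski-dense image (see \cite[\S2.2]{dgk}).

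For $d=2$ the projectivization $\PP\Lambda_{\br}$ is an interval.
Its endpoints are the extremal length ratios studied by Thurston~\cite{thu}; see \cite{gk,ck,bhnv} for later developments.
For $d\geq 3$, the first exact computations were made in two simultaneous papers.
Write $S_g$ for the closed surface of genus $g\geq 2$.
\begin{itemize}
\item Danciger, Gu\'eritaud and Kassel \cite[Th.\,1.2]{dgk} found $\br\in\T(S_g)^3$ such that $\PP\Lambda_{\br}$ is a polygon with at least $4g-1$ sides. The vertices come from the edges and chords of a right-angled $(2g+2)$-gon, so there are $O(g^2)$ of them.
\item For $3\leq d\leq N\leq 3g-3$, Nolte~\cite{nol} found an open subset of $\T(S_g)^d$ on which $\PP\Lambda_{\br}$ is a polytope with $N$ vertices. The vertices come from a pants decomposition.
\item For the one-holed torus, \cite[Th.\,1.3]{dgk} gives triples such that $\PP\Lambda_{\br}$ is strictly convex.
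\end{itemize}
These results leave open whether the genus bounds the number of sides of a finite-sided limit cone, and whether strict convexity can occur for a closed surface.
We answer both questions.

\subsection{Main results}

The genus puts no restriction on the number of sides.

\begin{theorem}\label{thm:polytope}
Let $g\geq 2$ and $3\leq d\leq 3g-3$.
For every $N\geq d$, there is a nonempty open subset of $\T(S_g)^d$ on which $\PP\Lambda_{\br}$ is a $(d-1)$-dimensional polytope with exactly $N$ vertices, each of them given by a simple closed curve.

In particular, for every $g\geq2$ and every $N\geq 3$, there is a nonempty open subset of $\T(S_g)^3$ on which $\PP\Lambda_{\br}$ is a polygon with exactly $N$ sides.
\end{theorem}

A polytope of dimension $d-1$ has at least $d$ vertices, so the range of $N$ is optimal.

Call a boundary point of a planar convex body a \emph{corner} if it lies on more than one supporting line.
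Strict convexity occurs on all closed surfaces, and can persist under all small deformations.

\begin{theorem}\label{thm:strict}
Let $g\geq 2$ and let $W\subset S_g$ be a one-holed torus.
There is a nonempty open subset of $\T(S_g)^3$ on which $\PP\Lambda_{\br}$ is strictly convex, and the nonperipheral simple closed curves of $W$ define a dense set of corners of $\partial\PP\Lambda_{\br}$.
\end{theorem}

It is suggested in \cite[\S1.3]{dgk} that polygonal and strictly convex behavior might occur in the same limit cone.
We confirm this, and exhibit one further regime.

\begin{theorem}\label{thm:mixed}
Let $g\geq 2$.
\begin{enumerate}
\item There is a nonempty open subset of $\T(S_g)^3$ on which $\partial\PP\Lambda_{\br}$ is the union of two segments and of a strictly convex arc with a dense set of corners.
\item There exists $\br\in\T(S_g)^3$ such that $\partial\PP\Lambda_{\br}$ consists of a bi-infinite chain of sides together with one point, to which both ends of the chain converge.
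\end{enumerate}
\end{theorem}

All these limit cones have nonempty interior, so the representations are Zariski-dense.

\begin{remark}
For $N\leq 3g-3$, Theorem~\ref{thm:polytope} is due to Nolte, who can moreover prescribe the polytope provided that it contains $[1:\dots:1]$ in its interior.
For larger $N$ we prescribe only the number of vertices.
We do not know whether the hypothesis $d\leq 3g-3$ can be dropped.
On the other hand, since projections of polyhedral cones are polyhedral, Theorem~\ref{thm:strict} gives open sets of nonpolyhedral limit cones for all $d\geq 3$ and $g\geq 2$.
\end{remark}

\subsection{Computing the limit cone from a subsurface}

The proofs build the desired cone on a small subsurface and then make the rest of $S_g$ contribute only finitely many chosen rays.
Set $\one=(1,\dots,1)$.
Let $\D$ be a multicurve on $S_g$, and call \emph{pieces} the components of $S_g$ cut along $\D$.

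\begin{definition}\label{def:pinch}
A sequence $(\br^n)$ in $\T(S_g)^d$ \emph{pinches} $\D$ if, for each $\delta\in\D$, the $d$ lengths of $\delta$ tend to $0$, their ratios stay bounded, and the $d$ twists along $\delta$ stay bounded.
Twists are measured in units of length: see Section~\ref{sec:pinch}.
\end{definition}

\begin{theorem}\label{thm:pinch}
Suppose that $(\br^n)$ pinches $\D$.
Let $\C_n\subset\RR^d$ be closed convex cones containing a fixed neighborhood of $\one$.
Assume that $\C_n$ contains $\bl_{\br^n}(\delta)$ for each $\delta\in\D$, and contains $\Lambda_{\br^n|Y}$ for each piece $Y$ which is not a pair of pants.
Then $\Lambda_{\br^n}\subset\C_n$ for all large~$n$.
\end{theorem}

When $\D$ is a pants decomposition, this is the phenomenon discovered by Nolte~\cite{nol}.

For Theorem~\ref{thm:polytope}, the main piece is a twice-punctured torus whose projectivized limit cone is an infinite polygon.
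Short curves are then used to hide all but a prescribed number of its vertices.
To glue this piece into $S_g$ we must open its cusps, and we must know that no new extremal rays appear when we do so.
This is the role of a stability criterion, Proposition~\ref{prop:stable}.

The criterion is a version, allowing cusps, of the locking property in ergodic optimization \cite{yh,boc}; compare \cite[Th.\,10.7]{thu}.
Its hypothesis is an additive gap.
Such a gap is also used, together with surgery on words, by Benda--Hummel--Noble--Velicheti~\cite{bhnv} to certify extremal curves for pairs of convex cocompact structures.
We verify the gap by means of two ideas from~\cite{dgk}: azimuthal linear forms penalize crossings, and a reflection symmetry leaves few curves without crossings.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

Throughout, $Y$ is a compact oriented surface with $\chi(Y)<0$ and nonempty boundary.
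The space $\T(Y)$ has the topology of convergence of holonomies; in Fenchel--Nielsen coordinates the boundary lengths range over $[0,+\infty)$.
Closed curves are homotopically nontrivial, and \emph{peripheral} means homotopic to a power of a boundary curve.
In a given structure, the lengths of nonperipheral curves are bounded away from~$0$.
We refer to \cite{bus} for hyperbolic trigonometry and the collar lemma.

Functions and products are applied to vectors coordinatewise.
We set $\bt_{\br}(\gamma)=2\cosh(\bl_{\br}(\gamma)/2)$, the vector of absolute traces, so that
\begin{equation}\label{eq:trace-length}
2\log\bt_{\br}(\gamma)-\bl_{\br}(\gamma)=2\log\big(\one+\e^{-\bl_{\br}(\gamma)}\big).
\end{equation}
The right-hand side is bounded, and is small when the traces are large.
A nonzero linear form \emph{supports} a cone if it is nonnegative on the cone and vanishes at some nonzero vector of it.

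\subsection{Reminders: shear coordinates}\label{subsec:shear}

See \cite{fg} for the following.
Fix an ideal triangulation of the interior of $Y$, and consider the dual trivalent ribbon graph.
A \emph{turn} is a pair of consecutive oriented edges without backtracking; it goes either left or right.
We write nonbacktracking paths as \emph{words} whose letters are turns, and call closed ones \emph{cycles}.
Oriented closed curves correspond bijectively to cycles up to rotation.
A curve is peripheral if and only if all its turns have the same type.

Given a structure in $\T(Y)$, realize the triangulation geodesically, with a fixed direction of spiraling around each boundary geodesic.
Each edge gets a shear coordinate, which is a continuous function on $\T(Y)$.
To a turn whose first edge has shear $s$, we attach the matrix
$$\diag(\e^{s/2},\e^{-s/2})\begin{pmatrix}1&1\\0&1\end{pmatrix}
\qquad\text{or}\qquad
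\diag(\e^{s/2},\e^{-s/2})\begin{pmatrix}1&0\\1&1\end{pmatrix}$$
according as it goes left or right.
The product $M(w)\in\SL_2\RR$ along a word $w$ has nonnegative entries and positive diagonal.
If $w$ is a cycle, then $M(w)$ represents its holonomy.

If $\beta$ is a nonperipheral cycle, of geodesic length $\ell$, then $M(\beta)$ has positive entries.
So does the spectral projector $\Pi_\beta$ of its largest eigenvalue, and
\begin{equation}\label{eq:perron}
\e^{-k\ell/2}M(\beta)^k=\Pi_\beta+\e^{-k\ell}(\mathrm{Id}-\Pi_\beta).
\end{equation}

\subsection{Azimuthal forms and crossings}

Following \cite{dgk}, a linear form $\Omega$ on $\RR^d$ is \emph{azimuthal} if $\Omega(\one)>0$ and exactly one coefficient of $\Omega$ is negative.
Up to a positive factor,
\begin{equation}\label{eq:azim}
\Omega(x)=\sum_{i\neq k}c_ix_i-x_k,\qquad c_i\geq 0,\qquad c:=\sum_{i\neq k}c_i>1.
\end{equation}
We call $k$ the \emph{negative index}.
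The \emph{simple hull} of $\br$ is the closed convex cone spanned by the multi-lengths of simple closed curves, boundary curves included.

\begin{fact}[{\cite[Th.\,1.8]{dgk}}]\label{fact:dgk}
Let $\br\in\T(Y)^d$ have no cusps and pairwise distinct factors.
Then the limit cone and the simple hull of $\br$ have the same azimuthal supporting forms.
\end{fact}

We also need information on \emph{all} the curves on which an azimuthal form is small, and we need it in the presence of cusps.
The next two lemmas provide this.
They recast the concavity argument of \cite[Lem.\,3.2]{dgk} in terms of traces.

\begin{lemma}\label{lem:holder}
Let $\Omega$ be as in \eqref{eq:azim}.
\begin{enumerate}
\item If $u,v\in\RR^d_{>0}$ satisfy $\Omega(\log u)\geq 0$ and $\Omega(\log v)\geq 0$, and $p:=u_k/(u_k+v_k)$, then
$$\Omega(\log(u+v))\geq c\log\big(p^{1/c}+(1-p)^{1/c}\big)>0.$$
\item If $x\in\RR^d_{\geq0}$ and $\Omega(x)\geq 0$, then $\Omega(\log(2\cosh x))>0$.
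\item If $x\in\RR^d_{>0}$ and $\Omega(x)=0$, then $\Omega(\log(2\sinh x))<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
H\"older's inequality gives
$$\prod_{i\neq k}(u_i+v_i)^{c_i/c}\ \geq\ \prod_{i\neq k}u_i^{c_i/c}+\prod_{i\neq k}v_i^{c_i/c}\ \geq\ u_k^{1/c}+v_k^{1/c},$$
which is (1).
For (2), increase $x_k$ until $\Omega(x)=0$; this only decreases $\Omega(\log(2\cosh x))$.
Then apply (1) to $\e^x$ and $\e^{-x}$.
If (3) failed, then (1) applied to $2\sinh x$ and $\e^{-x}$ would give $\Omega(x)>0$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $\br\in\T(Y)^d$, and let $\Omega$ be azimuthal, with negative index $k$, and nonnegative on $\Lambda_{\br}$.
Let $\gamma_n,\eta_n$ be nonperipheral curves, possibly equal, such that $\Omega(\bl_{\br}(\gamma_n))\to0$ and $\Omega(\bl_{\br}(\eta_n))\to 0$.
If their $\rho_k$-geodesic representatives cross at an angle $\theta_n\in(0,\pi/2]$, then $\theta_n\to0$.
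\end{lemma}

\begin{proof}
Normalize $\Omega$ as in \eqref{eq:azim}.
Let $\gamma,\eta\in\pi_1(Y)$ have crossing axes, a property which does not depend on the structure.
If in some factor the lengths are $2a,2b$ and the oriented axes form an angle $\theta$, then the absolute trace of $\gamma\eta^{\pm1}$ is $2(\cosh a\cosh b\pm\sinh a\sinh b\cos\theta)$.
Therefore
$$\bt_{\br}(\gamma)\,\bt_{\br}(\eta)=\bt_{\br}(\gamma\eta)+\bt_{\br}(\gamma\eta^{-1}).$$
By Lemma~\ref{lem:holder}(2), we may apply Lemma~\ref{lem:holder}(1) to the two vectors on the right.
Here $p=(1+\tanh a\tanh b\cos\theta)/2$, computed in $\rho_k$, lies between $\sin^2(\theta/2)$ and $\cos^2(\theta/2)$.
Since $p^{1/c}+(1-p)^{1/c}$ is concave and symmetric about $1/2$, we get
\begin{equation}\label{eq:cross}
\Omega(\log\bt_{\br}(\gamma))+\Omega(\log\bt_{\br}(\eta))\geq c\log\big(\cos^{2/c}(\theta/2)+\sin^{2/c}(\theta/2)\big).
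\end{equation}
The right-hand side is continuous and positive for $\theta\in(0,\pi)$.
Apply this to $\gamma_n^{m_n}$ and $\eta_n^{m_n}$, where $m_n\to+\infty$ so slowly that $\Omega\circ\bl_{\br}$ still tends to $0$ on both sequences.
By \eqref{eq:trace-length}, the left-hand side of \eqref{eq:cross} tends to $0$.
\end{proof}

In particular, two curves on which $\Omega\circ\bl_{\br}$ vanishes never cross.

\subsection{Cones with three sharp corners}

\begin{lemma}\label{lem:sharp}
Let $\C\subset\RR^3_{>0}\cup\{0\}$ be a closed convex cone with $\one$ in its interior.
Suppose that for each $i$, one nonzero vector $p_i\in\C$ minimizes on $\C$ both ratios $x_i/x_j$, $j\neq i$.
Then $\C$ is the intersection of its azimuthal supporting half-spaces, and each point of $\partial\C$ lies in the kernel of an azimuthal supporting form.
\end{lemma}

\begin{proof}
It suffices to write each supporting form $\Omega$ as a sum of azimuthal supporting forms.
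We have $\Omega(\one)>0$, and $\Omega$ has a negative coefficient.
So if $\Omega$ is not azimuthal, we may assume that $\Omega=c_1x_1-c_2x_2-c_3x_3$ with all $c_i>0$.
For $j=2,3$, let $m_j\in(0,1)$ be the minimum of $x_1/x_j$ on $\C$.
Then $\Omega_j:=x_1/m_j-x_j$ is an azimuthal supporting form vanishing at $p_1$, and $\Omega=c_2\Omega_2+c_3\Omega_3+sx_1$ for some $s\in\RR$.
Evaluating at $p_1$ gives $s\geq0$.
Evaluating at a nonzero vector of $\C\cap\ker\Omega$ gives $s\leq 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A stability criterion}

The linear forms in this section need not be azimuthal.

\begin{definition}
Let $\B$ be a finite, possibly empty, set of primitive nonperipheral closed curves on $Y$.
A closed curve is \emph{ordinary} if it is neither peripheral nor a power (positive or negative) of an element of $\B$.
A linear form $\Omega$ has a \emph{gap} at $\br\in\T(Y)^d$ \emph{relative to $\B$} if $\Omega\circ\bl_{\br}$ vanishes on $\B$ and is bounded below by some $\kappa>0$ on ordinary curves.
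\end{definition}

\begin{proposition}\label{prop:stable}
Let $\br^n\to\br$ in $\T(Y)^d$, and let $\Omega^n\to\Omega$ be linear forms with $\Omega(\one)>0$.
Assume that:
\begin{enumerate}[(a)]
\item $\Omega$ has a gap at $\br$ relative to $\B$;
\item $\Omega^n\circ\bl_{\br^n}\geq0$ on $\B$ and on the boundary curves, for all $n$;
\item for each boundary curve $\delta$, either $\bl_{\br}(\delta)=0$ or $\Omega(\bl_{\br}(\delta))>0$;
\item there is an integer $R$ such that, for each boundary curve $\delta$ and each $n$, the largest coordinate of $\bl_{\br^n}(\delta)$ is at most $R$ times the smallest.
\end{enumerate}
Then $\Omega^n\geq 0$ on $\Lambda_{\br^n}$ for all large $n$.
\end{proposition}

Write $F_n=\Omega^n\circ\bl_{\br^n}$ and $F=\Omega\circ\bl_{\br}$, and let $\kappa$ be given by (a).
By (b), it is enough to show that $F_n\geq\kappa/2$ on ordinary curves for large $n$.
Suppose not.
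After passing to a subsequence, choose for each $n$ an ordinary cycle $\gamma_n$ with
$$F_n(\gamma_n)<\kappa/2$$
and with as few letters as possible.
(This choice plays the role of the record breakers of \cite[\S3]{dgk}.)
On cycles with fewer letters than $\gamma_n$ we have $F_n\geq 0$, and $F_n\geq\kappa/2$ on the ordinary ones.
The number of letters of $\gamma_n$ tends to infinity, since $F_n\to F$ pointwise.

We restrict the shape of $\gamma_n$ in two lemmas.
The matrices of turns range over a compact set, so all constants below are uniform in $n$ and in the factor of $\br^n$.

\subsection{Excursions towards the boundary}

A \emph{run} of a nonperipheral cycle is a maximal subword whose turns all have the same type.

\begin{lemma}\label{lem:runs}
The runs of the cycles $\gamma_n$ have a bounded number of letters.
\end{lemma}

\begin{proof}
Suppose not.
Conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ exchanges the two types of matrices, so we may assume that the long runs go left.
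Along a subsequence, we can rotate $\gamma_n$ so that it starts with such a run, and write $\gamma_n=\delta^{k_n}v_n$ with $k_n\to+\infty$.
Here $\delta$ is a fixed boundary cycle, and $v_n$ starts with a proper prefix of $\delta$ followed by a right turn, and ends with a right turn.

Fix a factor and set $V=M(v_n)$.
The way $v_n$ starts gives $V_{11}=O(V_{21})$, and the way it ends gives $V_{22}\leq V_{21}$.
We have $M(\delta)=\left(\begin{smallmatrix}\mu&y\\0&1/\mu\end{smallmatrix}\right)$, where $\mu=\e^{\pm\ell/2}$, $\ell$ is the length of $\delta$, and $y$ stays in a compact subset of $(0,+\infty)$.
Thus
$$\tr(M(\delta)^kV)=\mu^kV_{11}+y\,U_k(\ell)V_{21}+\mu^{-k}V_{22},$$
where
$$U_k(\ell)=\e^{(k-1)\ell/2}\,\Sigma_k(\ell),\qquad \Sigma_k(\ell)=\sum_{j=0}^{k-1}\e^{-j\ell}.$$
As $\mu^{\pm k}=O(U_k(\ell))$, this trace is within a bounded factor of $U_k(\ell)V_{21}$ for all $k\geq1$.

Note that $\Sigma_k$ is nonincreasing and that $\Sigma_k(\ell/R)\leq R\,\Sigma_k(\ell)$.
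By (d), the values of $\Sigma_k(\ell)$ in the $d$ factors are therefore within a factor $R$ of each other.
Comparing $k=k_n$ with $k=1$ and using \eqref{eq:trace-length}, we obtain
$$F_n(\gamma_n)=F_n(\delta v_n)+(k_n-1)F_n(\delta)+2\,\Omega^n(\one)\log\Sigma_{k_n}\big(\lambda_{\rho^n_1}(\delta)\big)+O(1).$$
For large $n$ the first three terms on the right are nonnegative.
By (c), the second or the third tends to $+\infty$.
This contradicts $F_n(\gamma_n)<\kappa/2$.
\end{proof}

\subsection{Surgery at a repeated word}

Call a word \emph{good} if it occurs in a power of an element of $\B$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:repeat}
If $m$ is large enough, then no bad word of $m$ letters has two disjoint occurrences in any $\gamma_n$.
\end{lemma}

\begin{proof}
For $X\in\SL_2\RR$ with nonnegative entries, set $q(X)=X_{12}X_{21}$, so that $X_{11}X_{22}=1+q(X)$.
Expanding the product gives $q(XX')\geq q(X)+q(X')$, and we have $(\tr X)^2\geq4q(X)$.
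For two consecutive turns of opposite types, $q$ is bounded away from $0$.
Given $\varepsilon>0$, Lemma~\ref{lem:runs} therefore shows that for large $m$, each subword $w$ of $\gamma_n$ with $m$ letters satisfies $q(M(w))\geq1/\varepsilon$ in all factors.

Set $X=M(w)$, and let $X_0$ be the rank-one matrix obtained by replacing $X_{11}$ with $q(X)/X_{22}$.
Then $X_0\leq X\leq(1+\varepsilon)X_0$ entrywise, and $\tr(X_0AX_0A')=\tr(X_0A)\tr(X_0A')$ for all $A,A'$.
Suppose that $\gamma_n=wuwu'$.
Then $wu$ and $wu'$ are cycles, and
$$\big|\log\tr M(\gamma_n)-\log\tr M(wu)-\log\tr M(wu')\big|\leq2\log(1+\varepsilon).$$
All three traces are at least $2/\sqrt{\varepsilon}$.
For small $\varepsilon$, formula \eqref{eq:trace-length} thus gives
$$F_n(\gamma_n)\geq F_n(wu)+F_n(wu')-\kappa/2.$$
The word $w$ contains turns of both types.
If it is bad, then $wu$ and $wu'$ are ordinary, and minimality gives $F_n(\gamma_n)\geq\kappa/2$: contradiction.
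\end{proof}

\subsection{Proof of Proposition~\ref{prop:stable}}

Fix $m$ as in Lemma~\ref{lem:repeat}.
The set $\B$ defines finitely many bi-infinite periodic words, so we may also assume that a good word of $m-1$ letters has a unique extension to one of them.

Each bad word of $m$ letters starts at fewer than $2m$ positions of $\gamma_n$.
Hence the total number of positions where such a word starts is bounded.
Between two consecutive such positions, $\gamma_n$ follows a power of a single element of $\B$.
Along a subsequence, we can therefore write
$$\gamma_n=u_1\,\beta_1^{k_{1,n}}\cdots u_r\,\beta_r^{k_{r,n}},\qquad k_{j,n}\to+\infty,$$
where $r\geq1$, the words $u_j$ and the cycles $\beta_j$ do not depend on $n$, and each $\beta_j$ represents an element of $\B$ or its inverse.

We evaluate $\gamma_n$ both in $\br^n$ and in $\br$.
By \eqref{eq:trace-length} and \eqref{eq:perron}, the two vectors
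$$\bl_{\br^n}(\gamma_n)-\sum_jk_{j,n}\bl_{\br^n}(\beta_j)
\qquad\text{and}\qquad
\bl_{\br}(\gamma_n)-\sum_jk_{j,n}\bl_{\br}(\beta_j)$$
have the same limit $z\in\RR^d$.
Indeed, the $i$-th coordinate of each tends to
$$2\log\tr\big(M(u_1)\Pi_{\beta_1}\cdots M(u_r)\Pi_{\beta_r}\big),$$
computed in $\rho_i$, and the matrix here has positive entries.
Now (a) gives $\kappa\leq F(\gamma_n)=\Omega(z)+o(1)$, while (b) gives $F_n(\gamma_n)\geq\Omega(z)+o(1)$.
So $F_n(\gamma_n)>\kappa/2$ for large $n$, a contradiction. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pinching a multicurve}\label{sec:pinch}

Let $\D$ be a multicurve on $S_g$.
Two lifts of curves of $\D$ to the universal cover are \emph{neighbors} if they bound the same complementary region.
For each $\delta\in\D$, choose a lift $\widetilde\delta$ and two neighbors $E^-,E^+$ of $\widetilde\delta$, one on each side.
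In a given hyperbolic structure, the \emph{twist} along $\delta$ is the signed distance on $\widetilde\delta$ between the feet of its common perpendiculars with $E^-$ and $E^+$.
Twists are continuous on $\T(S_g)$, and can be chosen freely when hyperbolic structures on the pieces are glued together.

\subsection{Curves crossing the multicurve}

\begin{lemma}\label{lem:crossing-length}
Suppose that $(\br^n)$ pinches $\D$.
There exist $K>0$ and $H_n\to+\infty$ such that, for large $n$, any closed geodesic $\gamma$ crossing $\D$ exactly $p\geq1$ times satisfies
$$\bl_{\br^n}(\gamma)=x+H\one+y,\qquad x\in\sum_{\text{pieces }Y}\Lambda_{\br^n|Y},\qquad H\geq pH_n,\qquad\|y\|\leq pK.$$
\end{lemma}

\begin{proof}
The axis of $\gamma$ crosses a sequence $(D_k)_{k\in\ZZ}$ of lifts of curves of $\D$, with $D_{k+p}=\gamma D_k$.
This sequence is the same in all factors.
Let $h_k\in\RR^d$ record the distance from $D_{k-1}$ to $D_k$.
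Let $s_k\in\RR^d$ record the signed distance on $D_k$ between the feet of its common perpendiculars with $D_{k-1}$ and $D_{k+1}$.
In each factor, the holonomy of $\gamma$ is conjugate to
$$\prod_{k=1}^p\begin{pmatrix}\cosh(h_k/2)&\sinh(h_k/2)\\ \sinh(h_k/2)&\cosh(h_k/2)\end{pmatrix}\begin{pmatrix}\e^{s_k/2}&0\\0&\e^{-s_k/2}\end{pmatrix}.$$
For large $n$ the collar lemma gives $h_k\geq1$, so the first matrix is entrywise within a universal factor of $\e^{h_k/2}\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$.
Taking traces,
\begin{equation}\label{eq:broken}
\bl_{\br^n}(\gamma)=\sum_{k=1}^p(h_k+|s_k|)+O(p).
\end{equation}

We first estimate $h_k$.
Let $\zeta,\zeta'$ generate the stabilizers of $D_{k-1},D_k$ and translate in the same direction across the axis of $\gamma$.
Let $\ell,\ell'$ be their multi-lengths.
The product $\zeta\zeta'$ is conjugate into the fundamental group of a piece, and
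$$\cosh\big(\bl_{\br^n}(\zeta\zeta')/2\big)=\cosh(\ell/2)\cosh(\ell'/2)+\sinh(\ell/2)\sinh(\ell'/2)\cosh h_k.$$
For large $n$ the first summand is at most $2$, and the second is at least $1$ by the collar lemma.
Since the coordinates of $\ell$ have bounded ratios, as do those of $\ell'$, we get
\begin{equation}\label{eq:h}
h_k=\tfrac12\bl_{\br^n}(\zeta\zeta')+\big(|\log\ell_1|+|\log\ell'_1|\big)\one+O(1).
\end{equation}

To estimate $s_k$, we may assume that $D_k$ is a chosen lift $\widetilde\delta$.
The neighbors on one side of $\widetilde\delta$ are linearly ordered by their endpoints at infinity.
This order does not depend on the structure, and the feet of the common perpendiculars come in the same order.
Of the two lines $D_{k-1},D_{k+1}$, the one on the side of $E^\pm$ lies between $\zeta'^{\,m_\pm}E^\pm$ and $\zeta'^{\,m_\pm+1}E^\pm$ in the weak sense, for an integer $m_\pm$ independent of the factor.
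As twists and lengths of curves of $\D$ are bounded,
\begin{equation}\label{eq:s}
|s_k|=|m_+-m_-|\,\bl_{\br^n}(\delta)+O(1).
\end{equation}
Substituting \eqref{eq:h} and \eqref{eq:s} into \eqref{eq:broken} proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pinch}}

Suppose that the conclusion fails.
Along a subsequence, there are linear forms $\Omega^n$ of norm one, converging to some $\Omega$, which are nonnegative on $\C_n$ but not on $\Lambda_{\br^n}$.
Since $\C_n$ contains a fixed ball around $\one$, we have $\Omega(\one)>0$.

Let $Y$ be a piece which is a pair of pants.
All factors of $\br^n|Y$ converge to the thrice-punctured sphere.
At this limit all multi-lengths are multiples of $\one$, so $\Omega$ has a gap relative to $\varnothing$.
By Proposition~\ref{prop:stable}, $\Omega^n\geq0$ on $\Lambda_{\br^n|Y}$ for large $n$.
For the other pieces this holds by assumption.

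A closed geodesic which is not contained in a piece crosses $\D$ some number $p\geq1$ of times.
By Lemma~\ref{lem:crossing-length}, the value of $\Omega^n$ on its multi-length is at least $p(H_n\Omega^n(\one)-K)$, which is positive for large $n$.
Hence $\Omega^n\geq0$ on $\Lambda_{\br^n}$ for large $n$: contradiction. \qed

\subsection{Open sets of pinched structures}\label{subsec:open}

All our open sets are of the following form.
Choose a piece $Y$, a point $\br^\infty\in\T(Y)^d$ whose ends are cusps in every factor, and a vector $v_\delta\in\RR^d_{>0}$ for each $\delta\in\D$.
Fix metrics on $\T(Y)^d$ and $\PP(\RR^d)$.
For $\varepsilon>0$, let $\U_\varepsilon$ be the set of $\br\in\T(S_g)^d$ such that:
\begin{itemize}
\item $\br|Y$ is at distance $<\varepsilon$ from $\br^\infty$;
\item for each $\delta\in\D$, we have $\|\bl_{\br}(\delta)\|<\varepsilon$, the point $[\bl_{\br}(\delta)]$ is at distance $<\varepsilon$ from $[v_\delta]$, and the $d$ twists along $\delta$ lie in $(-1,1)$.
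\end{itemize}
Fenchel--Nielsen coordinates show that $\U_\varepsilon$ is open and nonempty.
Any sequence $\br^n\in\U_{1/n}$ pinches $\D$.
To establish a property on $\U_\varepsilon$ for small $\varepsilon$, it suffices to establish it for large $n$ along every such sequence.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite-sided limit cones}

\subsection{Strategy of the proof of Theorem~\ref{thm:polytope}}

The surfaces of \cite[\S4]{dgk} are assembled from reflected copies of a polygon, which has finitely many chords.
We reflect an annulus instead.
Its chords form a bi-infinite sequence, in which only consecutive terms are disjoint.
We show that they are the consecutive vertices of an infinite polygon, and that there is a gap along each side (Proposition~\ref{prop:infinite}).
We then truncate this polygon by adding one point (Lemma~\ref{lem:truncate}), and realize the result on $S_g$ using Proposition~\ref{prop:stable} and Theorem~\ref{thm:pinch}.

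\subsection{Doubled annuli}

Let $a>0$, $s\in\RR$ and $f\geq0$, and define $h>0$ by $\sinh h\sinh(a/2)=\cosh(f/2)$.
Parametrize a line of $\HH^2$ by arclength, and let $T$ be the translation of length $a$ along it.
For $j\in\ZZ$, let $L_j$ be the line at distance $h$ to the left of this axis whose common perpendicular with the axis has its foot at $ja$.
Define $L'_j$ in the same way on the right, with foot at $(j-s)a$.
By the formula for right-angled pentagons, consecutive lines on either side are at distance $f$; they are asymptotic if $f=0$.

These lines bound a convex region $\widetilde A$, and $A=\widetilde A/\langle T\rangle$ is an annulus whose boundary consists of two complete geodesic lines.
The double of $A$ along its boundary is a complete hyperbolic structure $X(a,s,f)\in\T(Y)$, where from now until the end of this section $Y$ is the two-holed torus.
We mark these structures continuously in $(a,s,f)$.
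Both boundary curves have length $2f$.
The reflection $r$ exchanging the two copies of $A$ is an isometry of each structure.
Its fixed set, the \emph{mirror}, consists of two properly embedded lines.

Let $\alpha$ be the core curve of $A$, of length $a$.
Let $\beta_j$ be the simple closed geodesic obtained by doubling the common perpendicular of $L_0$ and $L'_j$.
Each $\beta_j$ crosses $\alpha$.
If $k\geq j+2$, then $\beta_j$ crosses $\beta_k$, because a segment from $L_0$ to $L'_k$ must cross a segment from $L_1$ to $L'_{j+1}$.
The distance $b$ from $L_0$ to $L'_j$ satisfies $\cosh b=\sinh^2h\,\cosh((j-s)a)+\cosh^2h$, that is,
\begin{equation}\label{eq:chord}
\sinh(b/2)=\cosh(f/2)\,\frac{\cosh((j-s)a/2)}{\sinh(a/2)}.
\end{equation}

Set $(a_1,a_2,a_3)=(20,40,20)$.
For $f\in[0,1]$, we consider the triple
$$\bs^f=\big(X(a_1,1,f),\,X(a_2,2,f),\,X(a_3,3,f)\big)\in\T(Y)^3$$
and the vectors
$$b_j=(b_{j,1},b_{j,2},b_{j,3})=\tfrac12\bl_{\bs^f}(\beta_j),\qquad b_\infty=\bl_{\bs^f}(\alpha)=(20,40,20).$$
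In the $i$-th factor, with $m=|j-i|$, the right-hand side of \eqref{eq:chord} is $\e^{(m-1)a_i/2}$ times a number which lies in $[1,2]$ if $m\geq1$, and in $[1,3]$ if $m=0$.
Since $\log(2y)\leq\arcsinh y\leq\min\{y,\log(2y+1)\}$, we get
\begin{equation}\label{eq:estimates}
b_{i,i}<10^{-3},\qquad 1\leq b_{j,i}-(|j-i|-1)a_i\leq4\quad\text{for }j\neq i.
\end{equation}
In particular $[b_j]\to[b_\infty]$ as $j\to\pm\infty$.
Let $\C^f$ be the closed convex cone spanned by the $b_j$ and $b_\infty$.

\begin{lemma}\label{lem:numerics}
The cone $\C^f$ satisfies the hypotheses of Lemma~\ref{lem:sharp} with $p_i=b_i$, and $[b_2]$ is an extreme point of $\PP\C^f$.
Moreover, $b_\infty$ and the $b_j$ with $j\notin\{1,2,3\}$ lie in the interior of the cone spanned by $b_1$, $b_3$ and $(0,1,0)$.
\end{lemma}

\begin{proof}
The vectors $b_2$ and $b_\infty$ lie in the plane $x_1=x_3$, and $\one$ is a positive combination of them.
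The vectors $b_1,b_3$ lie on opposite sides of this plane.
So $\one$ is interior to $\C^f$.
For $k\neq i$ and $m=|j-i|\geq1$, the estimates \eqref{eq:estimates} give
$$\frac{b_{j,i}}{b_{j,k}}\ \geq\ \frac{20(m-1)+1}{40(m+1)+4}\ \geq\ \frac1{84}\ >\ 10^{-3}\ >\ \frac{b_{i,i}}{b_{i,k}}.$$
Thus $[b_i]$ is the unique minimizer of $x_i/x_k$ on $\PP\C^f$, which proves the first sentence.

Let $x$ be $b_\infty$ or some $b_j$ with $|j-2|\geq2$, and write $x=pb_1+qb_3+t(0,1,0)$.
Since $x_1/x_3\in[1/84,84]$, we have $p,q>0$.
By \eqref{eq:estimates}, $21(p+q)\leq x_1+x_3\leq2x_2$, and so $t\geq x_2-4(p+q)>0$.
\end{proof}

\subsection{Symmetry produces a gap}

\begin{lemma}\label{lem:gap}
Let $\Omega$ be an azimuthal form which is nonnegative on $\Lambda_{\bs^f}$, with $\Omega(b_\infty)>0$.
Then $F:=\Omega\circ\bl_{\bs^f}$ is bounded away from $0$ on the nonperipheral curves which are not powers of any $\beta_j$.
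\end{lemma}

\begin{proof}
Suppose that $F(\gamma_n)\to0$ for a sequence of such curves.
Then also $F(r\gamma_n)=F(\gamma_n)\to0$.
Realize all curves as geodesics in the factor given by the negative index of $\Omega$.
By Lemma~\ref{lem:cross},
\begin{equation}\label{eq:small-angles}
\text{all crossing angles of }\gamma_n\cup r\gamma_n\text{ tend to $0$, uniformly.}
\end{equation}

\emph{Step 1: the $\gamma_n$ stay in a compact set.}
If $f>0$, the convex core is compact.
If $f=0$, normalize a cusp as $z\mapsto z+1$ in the upper half-plane.
A lift of $\gamma_n$ entering $\{\mathrm{Im}\,z>1\}$ is a half-circle of radius $\varrho>1$.
It crosses its translate by $\lfloor\varrho\rfloor$ at an angle $\theta$ with $\sin(\theta/2)=\lfloor\varrho\rfloor/(2\varrho)\in[1/4,1/2]$.
By \eqref{eq:small-angles}, this does not happen for large $n$.

\emph{Step 2: the angles between $\gamma_n$ and the mirror tend uniformly to $\pi/2$.}
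These angles $\varphi\in(0,\pi/2]$ are bounded away from $0$.
Otherwise a mirror line would be a limit of the $\gamma_n$, hence contained in a compact set by Step~1.
If $\varphi\neq\pi/2$, then $\gamma_n$ and $r\gamma_n$ cross at the angle $\min\{2\varphi,\pi-2\varphi\}$, and we conclude by \eqref{eq:small-angles}.

Since $F(\alpha)=F(r\alpha)>0$, for large $n$ the curve $\gamma_n$ is not a power of $\alpha$ or $r\alpha$, and so it does meet the mirror.
The mirror cuts it into arcs.
Up to applying $r$, each arc lifts to a segment of $\widetilde A$ going from $L_j$ or $L'_j$ to $L_k$ or $L'_k$, for some $j,k$.

\emph{Step 3: the differences $|j-k|$ are bounded.}
The lines $L_j,L'_j$ project to the axis of $T$ within bounded distance of the point $ja$.
So a segment with $|j-k|$ large follows this axis very closely for a long time, during which it crosses the same edges of the triangulation of Section~\ref{subsec:shear}.
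If $|j-k|$ were unbounded, then after extracting, reflecting and reversing orientations, we could write $\gamma_n=\alpha^{k_n}u_n$ as cycles, with $k_n\to+\infty$.
By \eqref{eq:perron}, each entry of $M(\alpha)^{k_n}$ is $\e^{a_i/2}+o(1)$ times the same entry of $M(\alpha)^{k_n-1}$, in the $i$-th factor.
As $M(u_n)$ is nonnegative, \eqref{eq:trace-length} gives
$$F(\alpha^{k_n-1}u_n)=F(\gamma_n)-F(\alpha)+o(1).$$
This is negative for large $n$, which is impossible.

\emph{Step 4: conclusion.}
Modulo $T$, the segments join finitely many pairs of lines, their endpoints stay in a compact set, and they become perpendicular to the lines at both ends.
Hence they approach, uniformly, a finite set of common perpendiculars.
These double to finitely many closed geodesics.
In the unit tangent bundle, the connected set $\gamma_n$ thus lies in an arbitrarily small neighborhood of one of these closed geodesics $\eta$, which we may assume independent of $n$.
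A lift of $\gamma_n$ then stays at bounded distance from a lift of $\eta$, so $\gamma_n$ is a power of $\eta$.
By \eqref{eq:small-angles}, $\eta$ does not cross itself.

If $\eta$ comes from the perpendicular between some $L_j$ and $L'_k$, it is $\beta_{k-j}$.
Otherwise it comes from the perpendicular between $L_j$ and $L_k$, or between $L'_j$ and $L'_k$.
For $|j-k|\geq2$ this segment crosses its image under $T$.
For $|j-k|=1$ it exists only if $f>0$, and then $\eta$ is peripheral.
Each case is excluded.
\end{proof}

\subsection{An infinite polygon}

\begin{proposition}\label{prop:infinite}
Let $f\in[0,1]$.
\begin{enumerate}
\item We have $\Lambda_{\bs^f}=\C^f$.
\item The points $[b_j]$, $j\in\ZZ$, are distinct extreme points of $\PP\C^f$. The sides of $\PP\C^f$ are the segments from $[b_j]$ to $[b_{j+1}]$, and the only other boundary point is $[b_\infty]$. The supporting form $\Omega_j$ of the $j$-th side is azimuthal, and $\Omega_j(b_\infty)>0$.
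\item Any linear form $\Omega$ which is nonnegative on $\C^f$ and positive at $b_\infty$ has a gap at $\bs^f$ relative to the finite set $\{\beta_j\mid\Omega(b_j)=0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda_{\bs^f}$ and $\C=\C^f$.

(1) By convexity, $\C\subset\Lambda$.
By Lemmas \ref{lem:sharp} and~\ref{lem:numerics}, it remains to see that an azimuthal form $\Omega$ supporting $\C$, normalized as in \eqref{eq:azim}, is nonnegative on $\Lambda$.
The three convex cores are bi-Lipschitz equivalent, so $\Lambda\smallsetminus\{0\}\subset\RR^3_{>0}$ and $\Omega+x_k$ is positive there.
If $\Omega$ takes a negative value on $\Lambda$, then $\Omega'=\Omega+tx_k$ supports $\Lambda$ for some $t\in(0,1)$.
This form is azimuthal, and positive on $\C\smallsetminus\{0\}$.
By Lemma~\ref{lem:gap}, it has a gap relative to $\varnothing$.
The boundary multi-lengths equal $2f\one$, so Proposition~\ref{prop:stable} applies to the constant sequence $\bs^f$ and to the forms $\Omega'-x_1/n$.
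These forms are thus nonnegative on $\Lambda$ for large $n$, which contradicts the fact that $\Omega'$ supports $\Lambda$.

(2) For an azimuthal supporting form $\Omega$, let $Z(\Omega)$ be the set of curves among $\alpha$ and the $\beta_j$ whose multi-lengths lie in $\ker\Omega$.
These multi-lengths span the face $\C\cap\ker\Omega$.
By (1) and Lemma~\ref{lem:cross}, the curves of $Z(\Omega)$ do not cross, so $Z(\Omega)$ is of the form $\{\alpha\}$, $\{\beta_j\}$ or $\{\beta_j,\beta_{j+1}\}$.
By Lemma~\ref{lem:sharp}, every boundary point lies in such a face; in particular every side is such a face.

Suppose that $[b_j]$ is an extreme point.
It differs from $[b_\infty]$, since no $Z(\Omega)$ contains both $\alpha$ and $\beta_j$.
It is therefore isolated in the compact set $\{[b_k]\mid k\in\ZZ\cup\{\infty\}\}$, whose convex hull is $\PP\C$.
Hence two distinct sides meet at $[b_j]$.
They can only correspond to $\{\beta_{j-1},\beta_j\}$ and $\{\beta_j,\beta_{j+1}\}$.
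It follows that $[b_{j\pm1}]$ are extreme points too, and that $[b_k]\neq[b_j]$ for $k\neq j$.
Since $[b_2]$ is extreme, (2) follows by induction.

(3) We have $\Omega(b_j)\to+\infty$ as $|j|\to+\infty$.
So we need only bound $\Omega\circ\bl_{\bs^f}$ away from $0$ on the nonperipheral curves which are not powers of any $\beta_j$.
If $\Omega$ is positive on $\C\smallsetminus\{0\}$, then by (1) it dominates a positive multiple of $x_1$ on $\Lambda$, which suffices.
Otherwise $\Omega$ vanishes at some $b_j$.
It is then a nonzero nonnegative combination of $\Omega_{j-1}$ and $\Omega_j$, and Lemma~\ref{lem:gap} applies to both.
\end{proof}

\subsection{Truncation}

We now take $f=0$, and work in the affine chart $x_1+x_2+x_3=1$.

\begin{lemma}\label{lem:truncate}
For every $\nu\geq4$, there exist $v\in\RR^3_{>0}$ and a set $J$ of $\nu-1$ integers with the following property.
The convex hull $Q$ of $\PP\C^0$ and $[v]$ is a $\nu$-gon with vertices $[v]$ and $[b_j]$, $j\in J$, and its interior contains $[b_\infty]$ and all $[b_j]$ with $j\notin J$.
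\end{lemma}

\begin{proof}
Let $\mathcal V$ be the set of $[v]\in\PP(\RR^3_{>0})$ at which every supporting form of $\C^0$ vanishing on $b_\infty$ is negative.
Equivalently, $[b_\infty]$ is interior to the convex hull $Q_v$ of $\PP\C^0$ and $[v]$.
The set $\mathcal V$ is open and convex, and $[b_\infty]$ lies in its closure.

As $|j|\to+\infty$, the normalized forms $\Omega_j$ accumulate only on supporting forms vanishing on $b_\infty$.
So on a compact subset of $\mathcal V$, all but finitely many $\Omega_j$ are negative.
Call $[v]\in\mathcal V$ \emph{generic} if it lies on none of the distinct lines $\PP\ker\Omega_j$.
Then $Q_v$ is a polygon, bounded by two segments issuing from $[v]$ and by the sides of $\PP\C^0$ with $\Omega_j(v)>0$.
It has
$$\nu(v)=2+\#\{j\mid\Omega_j(v)>0\}$$
sides.
By genericity, each of the two segments meets $\PP\C^0$ in a single point, so every $[b_j]$ is a vertex or an interior point of $Q_v$.

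Since $\Omega_j(b_\infty)>0$ for all $j$, we have $\nu(v)\to+\infty$ as $[v]\to[b_\infty]$.
On the other hand, by Lemma~\ref{lem:numerics} and compactness, if $[v]$ is close to $[0:1:0]$ then the interior of the triangle $[b_1],[b_3],[v]$ contains $[b_\infty]$ and all $[b_j]$ with $j\notin\{1,2,3\}$.
Such a point lies in $\mathcal V$, and $\nu(v)\leq4$ if it is generic.
Along a segment in general position in $\mathcal V$, the function $\nu(v)$ changes by one unit at a time.
It therefore takes every value $\geq4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:polytope}}

The case $N=d$ is contained in \cite{nol}.
It also follows from Theorem~\ref{thm:pinch}, by pinching a pants decomposition so that $d$ of its curves point to the vertices of a simplex around $[\one]$ and the others point to $[\one]$.

Assume that $N>d$.
Apply Lemma~\ref{lem:truncate} with $\nu=N-d+3$ to obtain $v$, $J$ and $Q$.

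\emph{The model polytope.}
Define $\iota:\RR^3\to\RR^d$ by $\iota(x)=(x_1,x_2,x_3,\dots,x_3)$.
Choose $v_1,\dots,v_{d-2}\in\RR^d_{>0}$ whose mean is $\iota(v)$ and whose classes span $\RR^d/\iota(\RR^3)$.
(For $d=3$ this just says that $v_1=v$.)
Let $\C$ be the cone spanned by the $N$ vectors $\iota(b_j)$, $j\in J$, and $v_1,\dots,v_{d-2}$.
Then $\PP\C$ contains $\iota(Q)$.

A linear form $\Omega$ on $\RR^d$ is determined by $\Omega'=\Omega\circ\iota$ and by the numbers $\Omega(v_k)$.
Counting dimensions, the only constraint on these data is that the $\Omega(v_k)$ have mean $\Omega'(v)$.
We draw two consequences.

First, each of the $N$ generators is the only one killed by some form which is nonnegative on $\C$.
For $\iota(b_j)$, let $\Omega'$ support $Q$ at $[b_j]$ only, and take all $\Omega(v_k)$ equal.
For $v_k$ with $d\geq4$, take $\Omega'$ positive on $Q$, with $\Omega(v_k)=0$ and the other values positive.
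For $d=3$, use that $[v]$ is a vertex of $Q$.
So $\PP\C$ has exactly $N$ vertices.

Second, $\iota$ maps the interior of $Q$ into the interior of $\PP\C$.
Indeed, a form which is nonnegative on $\C$ and vanishes at the image of an interior point has $\Omega'=0$, hence $\Omega(v_k)=0$ for all $k$, hence is zero.
In particular $\one$, $\iota(b_\infty)$ and the $\iota(b_j)$ with $j\notin J$ are interior to $\C$.

\emph{The open set.}
Choose a multicurve $\D$ which cuts $S_g$ into a two-holed torus $Y$ and $2g-4$ pairs of pants.
(For $g=2$ it is one nonseparating curve.)
It has $3g-5\geq d-2$ components.
Select $\delta_1,\dots,\delta_{d-2}\in\D$, set $v_{\delta_k}=v_k$, and set $v_\delta=\one$ for the other components.
Let $\br^\infty\in\T(Y)^d$ be obtained from $\bs^0$ by repeating the last factor, so that $\bl_{\br^\infty}=\iota\circ\bl_{\bs^0}$.
These data define open sets $\U_\varepsilon$ as in Section~\ref{subsec:open}.

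Let $\br^n\in\U_{1/n}$.
Let $\C_n\subset\Lambda_{\br^n}$ be the cone spanned by the multi-lengths of the $N$ simple closed curves $\beta_j$, $j\in J$, and $\delta_1,\dots,\delta_{d-2}$.
Their directions converge to the vertices of $\PP\C$.
So for large $n$, the polytope $\PP\C_n$ has exactly $N$ vertices, and $\C_n$ contains a fixed neighborhood of $\one$, hence all $\bl_{\br^n}(\delta)$, $\delta\in\D$.

We claim that $\Lambda_{\br^n|Y}\subset\C_n$ for large $n$.
If not, along a subsequence there are forms $\Omega^n\to\Omega$ of norm one which are nonnegative on $\C_n$ but not on $\Lambda_{\br^n|Y}$.
The limit $\Omega$ is nonnegative on $\C$, hence positive at $\one$, at $\iota(b_\infty)$, and at $\iota(b_j)$ for $j\notin J$.
By Proposition~\ref{prop:infinite}(3) applied to $\Omega\circ\iota$, the form $\Omega$ has a gap at $\br^\infty$ relative to a subset of $\{\beta_j\mid j\in J\}$.
This is hypothesis (a) of Proposition~\ref{prop:stable}.
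Hypothesis (b) holds because $\Omega^n\geq0$ on $\C_n$, and (c) and (d) hold because $(\br^n)$ pinches $\D$.
The proposition gives a contradiction, which proves the claim.

By Theorem~\ref{thm:pinch}, $\Lambda_{\br^n}=\C_n$ for large $n$.
Thus $\U_\varepsilon$ has the required property for small $\varepsilon$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strictly convex limit cones}

Let $W$ be a one-holed torus, with boundary curve $\delta$.
In the strictly convex examples of \cite[\S5]{dgk} the boundary is long.
To apply Theorem~\ref{thm:pinch} we need an open set of examples in which it is short.
We deduce strict convexity from Lemma~\ref{lem:cross}, using that any two nonproportional measured laminations in the interior of $W$ cross.

\subsection{One representation}

Nonperipheral simple closed curves on $W$ correspond to primitive vectors of $\mathrm{H}_1(W,\ZZ)$ up to sign.
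More generally, measured laminations with compact support in the interior of the convex core correspond to vectors of $\mathrm{H}_1(W,\RR)$ up to sign, and the intersection number is the absolute value of the determinant.
For $\rho\in\T(W)$, the length function $\lambda_\rho$ is a norm on $\mathrm{H}_1(W,\RR)$, because resolving crossings shortens curves: see McShane--Rivin~\cite{mr} and \cite[\S5.3]{dgk}.

Let $(\gamma,\eta)$ be a basis of $\pi_1(W)$, and let $\ell=\lambda_\rho(\gamma)$.
Lift and conjugate $\rho$ so that
$$\rho(\gamma)=\diag(\e^{\ell/2},\e^{-\ell/2}),\qquad\rho(\eta)=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad A+D>0.$$
The trace of the commutator is $2-4BC\sinh^2(\ell/2)=-2\cosh(\lambda_\rho(\delta)/2)$.
Hence
\begin{equation}\label{eq:AD}
AD=1+BC,\qquad BC=\left(\frac{2\cosh(\lambda_\rho(\delta)/4)}{2\sinh(\ell/2)}\right)^2,
\end{equation}
and $A,D>0$.
The numbers $w^+=2\log A$ and $w^-=2\log D$ depend continuously on $\rho$.
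The simple curves $\gamma^{\pm n}\eta$ satisfy
\begin{equation}\label{eq:w}
\lambda_\rho(\gamma^{\pm n}\eta)=n\ell+w^\pm+o(1)\qquad\text{as }n\to+\infty.
\end{equation}
For $0\leq p\leq n$, the triangle inequality in homology gives $\lambda_\rho(\pm p\gamma+\eta)\geq\lambda_\rho(\pm n\gamma+\eta)-(n-p)\ell$.
Letting $n\to+\infty$ and using homogeneity, we obtain for all $p,q\in\RR$
\begin{equation}\label{eq:norm}
|p|\,\lambda_\rho(\gamma)+|q|\min\{w^+,w^-\}\ \leq\ \lambda_\rho(p\gamma+q\eta)\ \leq\ |p|\,\lambda_\rho(\gamma)+|q|\,\lambda_\rho(\eta).
\end{equation}

\subsection{Three representations}

Fix a basis $(\gamma_1,\gamma_2)$ and set $\gamma_3=\gamma_1\gamma_2$.
Let $\omega_1$ be the cusped structure which, in the above notation for $(\gamma,\eta)=(\gamma_1,\gamma_2)$, has $\ell=1/10$ and $D=A\e^{\ell/2}$.
Then $\gamma_2$ and $\gamma_3$ have the same length $L$.
By \eqref{eq:AD} we have $w^\pm=2\log\coth(1/20)\mp1/20>1$, and so $L>1$ by \eqref{eq:norm}.
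Using a mapping class which permutes the three curves cyclically, define $\omega_2,\omega_3$ so that $\gamma_i$ is the short curve of $\omega_i$.
Set $\bo=(\omega_1,\omega_2,\omega_3)$.
The vectors $\bl_{\bo}(\gamma_i)$ are the cyclic permutations of $(1/10,L,L)$, and they span a cone with $\one$ in its interior.

\begin{proposition}\label{prop:fish}
Let $\br\in\T(W)^3$ have no cusps.
Suppose that $\br$ is close enough to $\bo$, and $[\bl_{\br}(\delta)]$ close enough to $[\one]$.
Then $\PP\Lambda_{\br}$ is strictly convex, and $[\bl_{\br}(\gamma_i)]$ minimizes on it both ratios $x_i/x_j$, $j\neq i$.
The map $\Phi:[u]\mapsto[\bl_{\br}(u)]$ is a homeomorphism from $\PP\mathrm{H}_1(W,\RR)$ onto $\partial\PP\Lambda_{\br}$, and it sends rational points to corners.
\end{proposition}

\begin{proof}
\emph{The limit cone.}
Let $\C$ be the convex cone spanned by $\bl_{\br}(\mathrm{H}_1(W,\RR))$.
It is closed and contains a fixed neighborhood of $\one$, hence contains $\bl_{\br}(\delta)$.
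So $\C$ is the simple hull.
Let $w_1^\pm$ be the numbers attached to $\rho_1$ and $(\gamma_1,\gamma_2)$.
For $j=2,3$ we have
$$\frac{\lambda_{\rho_1}(\gamma_1)}{\lambda_{\rho_j}(\gamma_1)}<\frac{\min\{w_1^+,w_1^-\}}{\lambda_{\rho_j}(\gamma_2)},$$
because at $\bo$ the left side equals $1/(10L)$ and the right side exceeds $1/L$.
By \eqref{eq:norm}, the vector $\bl_{\br}(\gamma_1)$ minimizes $x_1/x_2$ and $x_1/x_3$ on $\C$.
The same argument applies to $\gamma_2$ and $\gamma_3$.
Lemma~\ref{lem:sharp} and Fact~\ref{fact:dgk} now give $\Lambda_{\br}=\C$, and each boundary point lies in the kernel of an azimuthal supporting form.

\emph{Strict convexity.}
Let $\Omega$ be such a form, and set $F=\Omega\circ\bl_{\br}$ on $\mathrm{H}_1(W,\RR)$.
The face $\C\cap\ker\Omega$ is spanned by the multi-lengths of the zeros of $F$.
Suppose that $F$ vanishes at two independent vectors $u,u'$.
Choose primitive integer vectors $u_n$ whose distance to the line $\RR u$ tends to $0$: take a constant sequence if the line is rational, and continued fraction convergents otherwise.
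Choose $u'_n$ likewise.
Being a linear combination of norms, $F$ is Lipschitz, so $F(u_n)\to0$ and $F(u'_n)\to0$.
The laminations $u$ and $u'$ have two crossing leaves, and these are limits of lifts of the geodesics $u_n$ and $u'_n$.
So $u_n$ and $u'_n$ cross at angles bounded away from $0$, contradicting Lemma~\ref{lem:cross}.

Thus $F$ vanishes on exactly one line.
It follows that $\PP\C$ is strictly convex, and that each of its boundary points has exactly one preimage under $\Phi$.
The compact set $\Phi^{-1}(\partial\PP\C)$ is then homeomorphic to a circle, so it is all of $\PP\mathrm{H}_1(W,\RR)$.

\emph{Corners.}
Let $\gamma$ be a nonperipheral simple closed curve, and complete it to a basis $(\gamma,\eta)$.
We now regard $BC$ and $w^\pm$ as vectors of $\RR^3$.
Suppose that only one supporting form $\Omega$ of norm one vanishes at $\bl_{\br}(\gamma)$; it is then azimuthal.
Choose supporting forms $\Omega_n^\pm$ of norm one vanishing at the boundary points $\bl_{\br}(\gamma^{\pm n}\eta)$.
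By uniqueness, $\Omega_n^\pm\to\Omega$.
By \eqref{eq:w} we have $\Omega_n^\pm(w^\pm)\leq o(1)$, hence $\Omega(w^\pm)\leq0$.

On the other hand, $\Omega(\bl_{\br}(\delta))\geq0$ and $\Omega(\bl_{\br}(\gamma))=0$.
So \eqref{eq:AD} and Lemma~\ref{lem:holder}(2)--(3) give $\Omega(\log BC)>0$.
By Lemma~\ref{lem:holder}(1),
$$\Omega(w^+)+\Omega(w^-)=2\,\Omega(\log(\one+BC))>0,$$
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strict}}\label{subsec:proof-strict}

Let $\D$ consist of $\partial W$ and of a pants decomposition of the complement of $W$ in $S_g$.
Define $\U_\varepsilon$ as in Section~\ref{subsec:open}, with the piece $W$, the point $\bo$, and the vector $\one$ for every curve of $\D$.
Let $\br^n\in\U_{1/n}$.
For large $n$, the cone $\C_n=\Lambda_{\br^n|W}$ is described by Proposition~\ref{prop:fish}.
It contains a fixed neighborhood of $\one$, hence the multi-lengths of all curves of $\D$.
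By Theorem~\ref{thm:pinch}, $\Lambda_{\br^n}=\C_n$ for large $n$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intermediate regimes}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
(1) The multicurve $\D$ of Section~\ref{subsec:proof-strict} has $3g-4\geq2$ components.
Modify the definition of $\U_\varepsilon$ there by giving one component $\delta'\neq\partial W$ a vector $v\in\RR^3_{>0}$ with $v_1/v_2<1/(10L)$.
Let $\br^n\in\U_{1/n}$.
By Proposition~\ref{prop:fish}, the minimum of $x_1/x_2$ on $\Lambda_{\br^n|W}$ tends to $1/(10L)$, so $\bl_{\br^n}(\delta')$ lies outside this cone for large $n$.
Theorem~\ref{thm:pinch} gives
$$\Lambda_{\br^n}=\Lambda_{\br^n|W}+\RR_{\geq0}\,\bl_{\br^n}(\delta')$$
for large $n$.
Projectively, this is the convex hull of a strictly convex body with dense corners and of an exterior point.
Its boundary has the stated form.

(2) Let $\D$ cut $S_g$ into a two-holed torus $Y$ and pairs of pants.
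Define $\br^n\in\T(S_g)^3$ by requiring that $\br^n|Y=\bs^{1/n}$, and that each curve of $\D$ have length $2/n$ and twist $0$ in all three factors.
The vectors $b_1,b_2,b_3,b_\infty$ depend continuously on $f$, so the cones $\C^{1/n}$ contain a fixed neighborhood of $\one$.
By Proposition~\ref{prop:infinite}(1) and Theorem~\ref{thm:pinch}, $\Lambda_{\br^n}=\C^{1/n}$ for large $n$.
We conclude by Proposition~\ref{prop:infinite}(2).
\end{proof}

\end{document}
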